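\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\sL{{\sf L}}
\def\sR{{\sf R}}
\def\sT{{\sf T}}
\def\ee{\varepsilon}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\setlist[enumerate]{label=\roman*),ref=\roman*}

\begin{document}

\title{The Break-Up of Shrinking Points under General Nonlinear Terms in Piecewise-Smooth, Continuous Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Resonance tongues of piecewise-linear, continuous maps narrow to zero width at shrinking points. Simpson and Meiss showed how such a point opens up near a border-collision bifurcation of a piecewise-$C^4$ map, under a spectral condition and a condition on the quadratic terms. We unfold it for piecewise-$C^1$ maps of any dimension with neither condition: a single scalar function determines the tongue and its periodic solutions. Their bifurcation diagram then extends to piecewise-$C^2$ maps without the spectral condition. We also settle their question about the $\frac32$-power terms produced by sliding. The diagram survives, at the scale $\sqrt\mu$, for planar maps of sliding type, and it can fail robustly in every higher dimension. Generically at most $l+1$ solutions with the primary itinerary coexist, where $l$ is the number of their points on the sliding side, and this bound is attained for every $l\ge2$.
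\end{abstract}

\section{Introduction}
\label{sec:INTRO}

Models of friction and switching often lead to maps that are continuous, but whose derivative jumps across a \emph{switching manifold} \cite{DiBu08}. A \emph{border-collision bifurcation} occurs when a fixed point meets this manifold, say as a parameter $\mu$ passes through zero. This paper concerns the periodic solutions born there.

To leading order the map is piecewise-linear. The resonance tongues of such maps typically look like chains of sausages joined at \emph{shrinking points}. These points were found in circle maps \cite{YaHa87,CaGa96}, occur near grazing-sliding bifurcations \cite{SzOs09}, and were unfolded in $N$ dimensions by Simpson and Meiss \cite{SiMe09}. Simpson has since described the neighboring tongues and explained why the chain structure is necessary, again for piecewise-linear maps \cite{Si17,Si18,Si23}.

The effect of nonlinear terms was determined by Simpson and Meiss in \cite[Thm.~10]{SiMe10}, which to our knowledge is still the strongest result on this question. They assume that the map is piecewise-$C^4$, that the critical multiplier $1$ is algebraically simple and is the only multiplier on the unit circle, and that a coefficient $k_0$ formed from the quadratic terms is nonzero. For $\mu>0$ the tongue then opens. One boundary keeps a kink, the other is rounded by an arc of saddle-node bifurcations, and between them two periodic solutions share the same itinerary. We call this the \emph{two-cycle diagram}; see \cite[Fig.~10]{SiMe10}.

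Their proof uses a smooth center manifold, so it excludes the return maps of sliding systems, which contain terms of order $\frac32$ \cite{DiKo02}. They suggest that a similar result, with other scaling laws, could hold for these maps. (A comment in the arXiv source file of \cite{SiMe10} anticipates the scale $\sqrt\mu$ and a cubic tangency.) As an example, with $x=(s,x_2)$, consider
\begin{equation}
f(x)=\begin{cases}
(\mu+\tau_\sL s+x_2,\;0)+|s|^{3/2}c, & s\le0,\\
(\mu+\tau_\sR s+x_2,\;-2s), & s\ge0.
\end{cases}
\label{eq:ex}
\end{equation}
Its piecewise-linear part has a shrinking point with itinerary $\sL\sL\sR\sR$ at $(\tau_\sL,\tau_\sR)=(1,-1)$. We will see that $c=(1,0)$ gives the two-cycle diagram. For $c=(1,1)$, however, the saddle-node arc has a cusp and three $\sL\sL\sR\sR$-cycles coexist.

Our results are as follows.
\begin{itemize}
\item For piecewise-$C^1$ maps, with no nondegeneracy condition on the nonlinear terms and without the above spectral condition, one scalar equation describes the tongue and all nearby solutions of the given period (Thm.~\ref{th:reduce}).
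\item After rescaling, this equation is governed by a function $\Phi$ on $[0,1]$. The tongue boundaries are Legendre transforms of $\Phi$. The two-cycle diagram holds if $\Phi''$ has no zero and fails if $\Phi''$ changes sign. This covers piecewise-$C^2$ maps, fractional powers $|s|^p$ with $1<p<2$, and smooth maps with a degeneracy of any finite order (Thm.~\ref{th:unfold}).
\item For fractional powers the sharp generic bound on the number of solutions with the primary itinerary is $l+1$. For maps of sliding type, the two-cycle diagram is automatic precisely in dimension two (Thm.~\ref{th:slide}).
\end{itemize}

In place of a center manifold we apply the implicit function theorem along the invariant polygon found in \cite{SiMe09}, treating one parameter as an unknown. Perturbing from a family of periodic solutions in this way is the idea of the subharmonic Melnikov method \cite{GuHo83}. Here the ends of the family need particular care, because admissibility and smoothness are both lost there.

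Sections \ref{sec:BCB} and \ref{sec:PER} introduce the map and its periodic solutions, and \S\ref{sec:GSP} treats the shrinking point itself. The unfolding is stated in \S\ref{sec:UNFOLD} and proved in Appendix \ref{sec:PROOFS}. Section \ref{sec:SLIDE} deals with sliding. We write $\osc$ for the maximum minus the minimum over $\theta\in[0,1]$, and $A\asymp B$ if $A/B$ lies between two positive constants.

\section{Border-collision bifurcations}
\label{sec:BCB}

Let $x\in\mathbb R^N$, $s=e_1^\sT x$, and $\xi=(\mu,\lambda)\in\mathbb R\times\mathbb R^2$. We study
\begin{equation}
f(x;\xi)=\begin{cases} f^\sL(x;\xi), & s\le0,\\ f^\sR(x;\xi), & s\ge0,\end{cases}
\qquad f^J(x;\xi)=\mu b(\xi)+A_J(\xi)x+g^J(x;\xi).
\label{eq:f}
\end{equation}
Throughout, $f^\sL=f^\sR$ on $s=0$, and $f$ is \emph{piecewise-$C^1$} in the following sense: $b$, $A_J$ and $g^J$ are $C^1$ near the origin, and as $x\to0$, uniformly in $\xi$,
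\[
g^J=o(|x|),\qquad D_xg^J=o(1),\qquad D_\lambda g^J=o(|x|).
\]
Continuity gives $A_\sR=A_\sL+\zeta e_1^\sT$ for some $\zeta(\xi)\in\mathbb R^N$.

For $\mu>0$ the substitution $x=\mu z$ turns $f$ into the map $h$ with pieces
\[
h^J(z;\xi)=b(\xi)+A_J(\xi)z+\mu^{-1}g^J(\mu z;\xi).
\]
At $\mu=0$ we define the last term to be zero. Call a function \emph{regular} if it and its first derivatives in the variables other than $\mu$ are jointly continuous for $\mu\ge0$. Each $h^J$ is regular. By the implicit function theorem with a continuous parameter, nondegenerate regular equations have regular solutions.

\section{Symbolic dynamics and periodic solutions}
\label{sec:PER}

Fix coprime integers $0<m<n$ and an integer $l$ with $2\le l\le n-2$. We label the points of a periodic solution by $j\in\mathbb Z_n$, in such a way that the map advances $j$ by $m$. Our index $j$ is the index $jd$ of \cite{SiMe10}, where $md\equiv1$ mod $n$.

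For a tuple $Z=(z_j)\in(\mathbb R^N)^n$, put $u_j=e_1^\sT z_j$ and $(\sigma Z)_j=z_{j+1}$. For a word $\cT:\mathbb Z_n\to\{\sL,\sR\}$, let
\[
G^\cT_j(Z;\xi)=z_{j+m}-h^{\cT_j}(z_j;\xi).
\]
A zero of $G^\cT$ is a \emph{$\cT$-cycle}. It is \emph{admissible}, and then an orbit of $h$, if $u_j\le0$ whenever $\cT_j=\sL$ and $u_j\ge0$ whenever $\cT_j=\sR$. If $u_j=0$, it remains a cycle when the symbol $\cT_j$ is changed.

Let $h^\cT=h^{\cT_{(n-1)m}}\circ\cdots\circ h^{\cT_m}\circ h^{\cT_0}$, and let $M_\cT$ be its linear part at $\xi=0$. Block elimination shows that at a $\cT$-cycle
\begin{equation}
\det D_ZG^\cT=\pm\det\big(I-D_zh^\cT(z_0)\big),
\label{eq:det}
\end{equation}
with a sign that depends only on $m$, $n$ and $N$.

We need three rotational words $\cS$, $\check\cS$ and $\hat\cS$. They take the value $\sL$ exactly on $\{0,\dots,l-1\}$, $\{1,\dots,l-1\}$ and $\{0,\dots,l\}$, respectively. The word $\cS$ is the primary itinerary, and we abbreviate $G=G^\cS$.

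\section{Generalized shrinking points}
\label{sec:GSP}

\begin{definition}
The map (\ref{eq:f}) has a \emph{generalized shrinking point} at $\xi=0$ if $I-M_{\check\cS}$ and $I-M_{\hat\cS}$ are nonsingular, and there is a tuple $Y=(y_j)$ with $y_{j+m}=h(y_j;0)$ whose first components $t_j=e_1^\sT y_j$ satisfy
\[
t_0=t_l=0,\qquad t_j<0\quad(0<j<l),\qquad t_j>0\quad(l<j<n).
\]
\end{definition}

These conditions hold under the hypotheses of \cite[Thm.~10]{SiMe10}, and we assume them from now on. Put $\check\delta=\det(I-M_{\check\cS})$. By (\ref{eq:det}), $Y$ continues to a locally unique, regular $\check\cS$-cycle $\check Z(\xi)$, and likewise to an $\hat\cS$-cycle $\hat Z(\xi)$. Define
\[
\eta=\frac{\check u_0(\xi)}{|t_1|},\qquad \nu=\frac{\check u_l(\xi)}{|t_{l-1}|},\qquad \rho=\eta+\nu .
\]
Also let $v=\sigma Y-Y$ and $Y(\theta)=Y+\theta v$. The entries of $Y(\theta)$ are written $y_j(\theta)$, and their first components are $t_j(\theta)=(1-\theta)t_j+\theta t_{j+1}$. The polygon in the next lemma comes from \cite{SiMe09}.

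\begin{lemma}
At $\xi=0$ every $Y(\theta)$ is an $\cS$-cycle, and it is admissible for $0\le\theta\le1$. The polygon $\cP$ with successive vertices $y_0,\dots,y_{n-1}$ is a simple closed curve.
\label{le:polygon}
\end{lemma}

\begin{proof}
Both $Y$ and $\sigma Y$ are admissible $\cS$-cycles, and $G$ is affine in $Z$. This gives the first claim. Suppose $y_j(\theta)=y_{j'}(\theta')$ with $\theta,\theta'\in[0,1)$. Iterating gives $\sigma^jY(\theta)=\sigma^{j'}Y(\theta')$. The set of $i$ with $t_i(\theta)<0$ is $\{1,\dots,l-1\}$ if $\theta=0$, and $\{0,\dots,l-1\}$ otherwise. Hence $j=j'$, and then $\theta t_1=\theta't_1$.
\end{proof}

Let $\cL=D_ZG$ and $\kappa=\det D_ZG^{\check\cS}\ne0$, both at $\xi=0$. Below, $d$ denotes the derivative with respect to $\lambda$ at $\xi=0$.

\begin{lemma}
The kernel of $\cL$ is spanned by $v$, and $\adj\cL=\kappa vw^\sT$ for a tuple $w=(w_j)$ with $w^\sT\cL=0$ and $w_0^\sT\zeta(0)=-1/t_1$. Moreover,
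\begin{equation}
w^\sT dG(Y(\theta))=d\eta-\theta\,d\rho,\qquad d(\det D_ZG)=-\kappa\,d\rho.
\label{eq:lin}
\end{equation}
\label{le:linear}
\end{lemma}

\begin{proof}
Write $\zeta^{[j]}$ for the tuple with $\zeta$ in position $j$ and zeros elsewhere. Changing the symbol $\cS_j$ from $\sL$ to $\sR$ subtracts the rank-one map $Z\mapsto u_j\zeta^{[j]}$ from $\cL$. For $j=0$ the new word is $\check\cS$, and for $j=l-1$ it is a shift of $\check\cS$. In both cases the new determinant is $\kappa$. Since $\cL v=0$ and $v\neq0$, the matrix $\cL$ has corank one, so its adjugate has the stated form.

The determinant formula for a rank-one perturbation now gives $\kappa=-\kappa(e_1^\sT v_j)(w_j^\sT\zeta)$ for $j=0,l-1$. Thus $w_0^\sT\zeta=-1/t_1$ and $w_{l-1}^\sT\zeta=1/t_{l-1}$. For $\mu=0$ and all small $\lambda$,
\[
G(\check Z)=\check u_0\,\zeta^{[0]},\qquad G(\sigma\check Z)=\check u_l\,\zeta^{[l-1]}.
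\]
Differentiating and multiplying by $w^\sT$ gives $w^\sT dG(Y)=d\eta$ and $w^\sT dG(\sigma Y)=-d\nu$. The first identity in (\ref{eq:lin}) follows because $dG$ is affine in $Z$. For the second, subtract the two displayed equations and multiply by $\adj D_ZG$. This gives $(\det D_ZG)(v+o(1))=-\kappa\rho v+o(|\lambda|)$.
\end{proof}

Written out, the equations $\cL v=0$ and $w^\sT\cL=0$ are
\begin{equation}
v_{j+m}=A_{\cS_j}v_j,\qquad w_{j-m}^\sT=w_j^\sT A_{\cS_j}.
\label{eq:vw}
\end{equation}
The eigenvalue $1$ of $M_\cS$ is therefore geometrically simple. Algebraic simplicity is assumed in \cite{SiMe10} and asserted in \S2.1 of the arXiv version of \cite{Si17}, but it can fail. Take $(l,m,n)=(2,1,4)$, $b=e_1$ and
\[
A_\sL=\begin{bmatrix}1&1\\-1&0\end{bmatrix},\qquad
A_\sR=\begin{bmatrix}-\frac12&1\\-1&0\end{bmatrix}.
\]
The orbit $Y$ is $(0,-2),(-1,0),(0,1),(2,0)$. Here $\check\delta=-\frac38$ and $\det(I-M_{\hat\cS})=\frac32$, while $M_\cS$ has trace $2$ and determinant $1$.

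\section{Unfolding generalized shrinking points}
\label{sec:UNFOLD}

As in \cite{SiMe10}, we assume that $\lambda$ unfolds the shrinking point transversally:
\begin{equation}
d\eta\text{ and }d\nu\text{ are linearly independent.}
\label{eq:T}
\end{equation}
We may then use $(\eta,\rho,\mu)$ as parameters. Here $\rho$ runs along the tongue and $\eta$ runs across it. In what follows $o(1)$ denotes a quantity that tends to zero with these parameters, uniformly in $\theta$. The four results of this section are proved in Appendix \ref{sec:PROOFS}.

\begin{theorem}
Suppose the piecewise-$C^1$ map (\ref{eq:f}) has a generalized shrinking point satisfying (\ref{eq:T}). There are regular functions $Z(\theta,\rho,\mu)$, $W(\theta,\rho,\mu)$, $\theta_0(\rho,\mu)$ and $\theta_1(\rho,\mu)$ with
\begin{gather*}
Z(\theta,0,0)=Y(\theta),\qquad W(\theta,0,0)=0,\qquad W_\rho(\theta,0,0)=\theta,\\
W(0,\rho,\mu)=0,\qquad W(1,\rho,\mu)=\rho,\\
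\theta_0(0,\mu)=0,\qquad\theta_1(0,\mu)=1,\qquad\partial_\rho\theta_0<0<\partial_\rho\theta_1,
\end{gather*}
for which the following hold for all small parameters with $\mu\ge0$. Let $\Theta=[0,1]\cap[\theta_0,\theta_1]$, and let $\phi_0$ and $\phi_1$ be the values of $W$ at the left and right ends of $\Theta$.
\begin{enumerate}
\item The admissible $\cS$-cycles near $\cP$ are the $Z(\theta,\rho,\mu)$ with $\theta\in\Theta$ and $W(\theta,\rho,\mu)=\eta$. Different roots give different orbits, except for $\theta=0,1$ when $\eta=\rho=0$.
\item $\check Z$ is admissible exactly when $\rho\ge0$ and $\phi_0\le\eta\le\phi_1$, and $\hat Z$ is admissible exactly when $\rho\le0$ and $\phi_1\le\eta\le\phi_0$. At $\eta=\phi_i$ this orbit coincides with the $\cS$-cycle at the corresponding end of $\Theta$.
\item The map $h^n$ has no other fixed points in a fixed neighborhood of $\cP$. Thus the \emph{tongue}, the set of parameters with a period-$n$ solution near $\cP$, is
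\[
\eta^-\le\eta\le\eta^+,\qquad \eta^-=\min_\Theta W,\quad\eta^+=\max_\Theta W.
\]
\item With $V(\theta,\mu)=W(\theta,0,\mu)$, the width of the tongue is
\[
\eta^+-\eta^-=(1+o(1))\osc\big(V+\rho\theta\big).
\]
It vanishes if and only if $\rho=0$ and $V(\cdot,\mu)\equiv0$ on $[0,1]$.
\item At the cycle $Z(\theta,\rho,\mu)$ we have $\det(I-D_zh^\cS)=-(\check\delta+o(1))W_\theta$.
\end{enumerate}
\label{th:reduce}
\end{theorem}

So the tongue stays pinched only if a whole closed curve of periodic points survives. The analogous criterion for circle maps is well known; see \cite{Bo25}. If the other $N-1$ eigenvalues of $M_\cS$ lie inside the unit circle, part (v) also decides stability. A cycle with $\theta$ interior to $\Theta$ is attracting if $\check\delta W_\theta<0$, and is a saddle if $\check\delta W_\theta>0$.

Next we compute $V$ to leading order.

\begin{lemma}
\leavevmode
\begin{enumerate}
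\item Suppose $g^J(x;\xi)=q^J(x)+o(|x|^p)$ as $(x,\xi)\to0$, where $q^\sL$ and $q^\sR$ are continuous and positively homogeneous of degree $p>1$. Then $V=\mu^{p-1}(\Phi+o(1))$ on $[0,1]$, where
\begin{equation}
\Phi(\theta)=Q(\theta)-(1-\theta)Q(0)-\theta Q(1),\qquad Q(\theta)=\sum_{j\in\mathbb Z_n}w_j^\sT q^{\cS_j}(y_j(\theta)).
\label{eq:Phi}
\end{equation}
\item Suppose $f^\sL$ and $f^\sR$ are $C^\infty$. Either $V$ vanishes to infinite order at $\mu=0$, or $V=\mu^r(\Phi+O(\mu))$ for an integer $r\ge1$ and a nonzero polynomial $\Phi$ of degree at most $r+1$. If $f^\sL$ and $f^\sR$ are analytic, the first alternative means that the tongue is pinched for all small $\mu$.
\end{enumerate}
\label{le:profile}
\end{lemma}

Whenever $V=\ee(\Phi+o(1))$ with $\ee=\ee(\mu)\to0$, the formula for $W_\rho$ gives
\begin{equation}
\ee^{-1}W(\theta,\ee\beta,\mu)\to\Phi(\theta)+\beta\theta
\label{eq:limit}
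\end{equation}
uniformly for bounded $\beta$. The rescaled tongue boundaries therefore converge to the Legendre transforms $\min_\theta(\Phi+\beta\theta)$ and $\max_\theta(\Phi+\beta\theta)$. To count cycles and locate folds we also need derivatives, which we obtain in three cases.

\medskip\noindent
\textbf{Case I (quadratic).} The maps $f^J$ are $C^2$. With $q^J(x)=\frac12D_x^2f^J(0;0)[x,x]$, the number $a=\sum_jw_j^\sT q^{\cS_j}(v_j)$ is nonzero. Here $\ee=\mu$ and $\Phi=a\theta(\theta-1)$.

\medskip\noindent
\textbf{Case II (fractional).} For some $1<p<2$,
\begin{equation}
f^\sL=\tilde f^\sL+|s|^p\tilde c(x;\xi),\qquad\text{with }\tilde f^\sL,\ f^\sR,\ \tilde c\text{ of class }C^\infty .
\label{eq:frac}
\end{equation}
With $c=\tilde c(0;0)$ and $\gamma_j=w_j^\sT c$, we require $\gamma_0\gamma_{l-1}\ne0$. Here $\ee=\mu^{p-1}$, $q^\sL=|s|^pc$, $q^\sR=0$, and
\begin{equation}
\Phi''(\theta)=p(p-1)\sum_{j=0}^{l-1}\gamma_j\,(t_{j+1}-t_j)^2\,|t_j(\theta)|^{p-2}.
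\label{eq:Phi2}
\end{equation}

\noindent
\textbf{Case III (finite order).} The maps $f^J$ are $C^\infty$ and the second alternative of Lemma \ref{le:profile}(ii) holds. Here $\ee=\mu^r$.

\medskip
In Cases I and III we set $p=2$. In every case let $\omega(\theta)=(\theta(1-\theta))^{p-2}$, and let $k$ be the number of zeros of $\Phi''$ in $[0,1]$, counted with multiplicity. In Case I, $k=0$. In Case II, $\Phi''$ is analytic on $(0,1)$ and $|\Phi''|\asymp\omega$ near both ends, so $k$ is finite. In Case III, $k\le r-1$, because $\Phi(0)=\Phi(1)=0$ excludes $\Phi''\equiv0$.

\begin{lemma}
In Cases I--III there is a function $\psi(\theta,\mu)$, continuous for $\theta\in[0,1]$ and $C^1$ in $\theta$ on $(0,1)$, such that
\begin{equation}
W_\theta=(1+o(1))(\rho-\psi),\qquad \psi=-\ee(\Phi'+o(1)),\qquad \psi_\theta=-\ee(\Phi''+o(1)\,\omega).
\label{eq:psi}
\end{equation}
All $\theta$-derivatives of $\psi/\ee$ converge to those of $-\Phi'$, uniformly on compact subsets of $(0,1)$ in Case II, and on $[0,1]$ in Case III.
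\label{le:fold}
\end{lemma}

We can now give the bifurcation diagram.

\begin{theorem}
Suppose (\ref{eq:f}) has a generalized shrinking point satisfying (\ref{eq:T}), and that one of Cases I--III holds. The following are true for small $\mu>0$, in a neighborhood of $\eta=\rho=0$ that does not depend on $\mu$.
\begin{enumerate}
\item The least width of the tongue is $(1+o(1))\,\ee\min_\beta\osc(\Phi+\beta\theta)$, which is positive.
\item The cycles $Z(\theta,\rho,\mu)$, $0\le\theta\le1$, that have a multiplier $1$ occur along an arc
\[
(\eta,\rho)=\ee\big(\Phi-\theta\Phi',\,-\Phi'\big)+o(\ee),\qquad 0\le\theta\le1.
\]
They are admissible except possibly for $\theta$ within $O(\ee)$ of $0$ or $1$. If the zeros of $\Phi''$ are simple and lie in $(0,1)$, the arc has exactly $k$ cusps.
\item At most $k+2$ admissible $\cS$-cycles coexist near $\cP$. If $\Phi''$ changes sign in $(0,1)$, at least three coexist for an open set of $(\eta,\rho)$.
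\item If $k=0$, the two-cycle diagram holds. Precisely, let $\Phi''>0$; for $\Phi''<0$ interchange $\eta$ with $\nu$ and replace $\Phi(\theta)$ by $-\Phi(1-\theta)$. There are numbers $\rho_A=-\ee(\Phi'(0)+o(1))>0$ and $\rho_B=-\ee(\Phi'(1)+o(1))<0$ such that the tongue is the closure of the union of
\begin{align*}
\Psi_1&=\{\rho>0,\ \phi_0<\eta<\phi_1\},\\
\Psi_2&=\{\rho<0,\ \phi_1<\eta<\phi_0\},\\
\Psi_3&=\{\rho_B<\rho<\rho_A,\ \eta^-<\eta<\min(\phi_0,\phi_1)\}.
\end{align*}
The period-$n$ solutions near $\cP$ are exactly one $\cS$-cycle and $\check Z$ in $\Psi_1$, one $\cS$-cycle and $\hat Z$ in $\Psi_2$, and two $\cS$-cycles in $\Psi_3$.

The boundary $\eta^+$ has a kink at the origin and otherwise consists of border-collision folds. The boundary $\eta^-$ is $C^1$. It consists of nondegenerate folds of $\cS$-cycles over $(\rho_B,\rho_A)$, and of border-collision folds outside $[\rho_B,\rho_A]$. The curves separating $\Psi_3$ from $\Psi_1$ and $\Psi_2$ are curves of border-collision persistence. The fold arc meets the border-collision curves with contact of order $p/(p-1)$ at $\rho_A$ and of order $2$ at $\rho_B$.
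\end{enumerate}
\label{th:unfold}
\end{theorem}

In Case I, Thm.~\ref{th:reduce}(v) and (\ref{eq:psi}) at $\theta=\rho=0$ show that the coefficient $k_0$ of \cite{SiMe10} equals $a\check\delta$. Their theorem is thus contained in Case I with $a>0$. Under their spectral condition a nondegenerate fold is a classical saddle-node bifurcation, and that is the only role the condition plays. The quadratic contact is the usual one at a border-fold point \cite{CoDe10}. For $p=\frac32$ the contact is cubic, but only at one end of the arc.

\section{Nonlinearities of sliding type}
\label{sec:SLIDE}

Near a grazing-sliding bifurcation, the piece of the return map without sliding is smooth. The other piece has an expansion in half-integer powers, and its Jacobian is singular \cite{DiKo02,DiBu08}. If $f^\sL=f^\sR+sF(x,\sqrt{-s};\xi)$ for $s\le0$, with $F$ smooth, then splitting $F$ into even and odd parts in its second argument \cite{Wh43} gives (\ref{eq:frac}) with $p=\frac32$. We say that a map of the form (\ref{eq:frac}) is of \emph{sliding type} if $\det D_xf^\sL=0$ throughout $s\le0$.

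The next lemma is a standard Rolle argument from the theory of Chebyshev systems \cite{KaSt66}.

\begin{lemma}
Let $\alpha>0$, and let $\ell_1,\dots,\ell_i$ be pairwise non-proportional affine functions that are positive on $(0,1)$. A nontrivial linear combination of the $\ell_j^{-\alpha}$ has at most $i-1$ zeros in $(0,1)$, counted with multiplicity.
\label{le:rolle}
\end{lemma}

\begin{proof}
This is clear if only one coefficient is nonzero. Otherwise multiply by $\ell_1^\alpha$ and differentiate. The first term disappears, and for $j\ge2$ the derivative of $(\ell_j/\ell_1)^{-\alpha}$ is a nonzero constant times $\ell_1^{\alpha-1}\ell_j^{-\alpha-1}$. Induction on $i$ and Rolle's theorem give the result.
\end{proof}

\begin{theorem}
Fix $1<p<2$, and consider maps (\ref{eq:frac}) at a generalized shrinking point satisfying (\ref{eq:T}).
\begin{enumerate}
\item In Case II, at most $l+1$ admissible $\cS$-cycles coexist near $\cP$.
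\item For every $l\ge2$ and $N\ge l$ there is a map in Case II that, for each small $\mu>0$, has $l+1$ admissible $\cS$-cycles for an open set of $\lambda$. They are alternately attracting and of saddle type. If $N\ge l+1$, the map can be taken of sliding type with $A_\sR$ invertible.
\item If $N=2$, the map is of sliding type, and $c\ne0$, then Case II holds with $k=0$. So the two-cycle diagram holds with no further nondegeneracy condition.
\end{enumerate}
\label{th:slide}
\end{theorem}

\begin{proof}
(i) Combine proportional terms in (\ref{eq:Phi2}). The result is nontrivial, being unbounded at $\theta=0$. Lemma \ref{le:rolle} gives $k\le l-1$, and Thm.~\ref{th:unfold}(iii) applies.

\smallskip
(ii) Take $m=1$, $n=l+2$, $b=e_1$, $g^\sR=0$ and $g^\sL=|s|^pc$, where $c_i=0$ for $i>l$. Define
\[
A_\sL e_1=(1+\lambda_1)e_1,\qquad A_\sR e_1=(\lambda_2-1)e_1-le_2,\qquad A_Je_i=e_{i-1}\quad(i\ge2).
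\]
At $\xi=0$ the points $y_0=-le_2$ and $y_j=(j-l)e_1$, $1\le j\le l+1$, form an orbit with the required signs.

The plane spanned by $e_1$ and $e_2$ is invariant, and both matrices induce the same nilpotent map on the quotient. On the plane, $A_\sL=e_1(e_1+e_2)^\sT$. Hence the only nonzero eigenvalues of $M_{\hat\cS}$, $M_\cS$ and $M_{\check\cS}$ are $(e_1+e_2)^\sT A_\sR^ie_1$ for $i=1,2,3$, respectively. These equal $-l-1$, $1$ and $l^2+l-1$, so we have a generalized shrinking point.

Define $\pi:\mathbb Z_n\to\mathbb R$ by $\pi_l=1-n$ and $\pi_j=1$ otherwise. Substitution in (\ref{eq:vw}) shows that $w_j^\sT e_i=C\pi_{j+i-1}$ for a constant $C\ne0$. Therefore
\[
w^\sT dG(Y(\theta))=C\left(\tfrac12l(l-1)\,d\lambda_1-(1-n\theta)\,d\lambda_2\right),
\]
and comparison with (\ref{eq:lin}) proves (\ref{eq:T}). Also
\[
\gamma_0=C(c_1+\dots+c_l),\qquad\gamma_j=\gamma_0-Cn\,c_{l+1-j}\quad(1\le j\le l-1).
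\]
So $\gamma_0,\dots,\gamma_{l-1}$ can be given any values by choosing $c$.

Pick $l+1$ points of $(0,1)$. Some nontrivial combination
\[
H(\theta)=\beta_0+\beta_1\theta+\sum_{j=0}^{l-1}\gamma_j|t_j(\theta)|^p
\]
of these $l+2$ functions vanishes at all of them. The $\gamma_j$ are not all zero, and $H''=\Phi''$ has at least $l-1$ zeros. The functions $t_0(\theta),\dots,t_{l-1}(\theta)$ are nonconstant, with distinct roots $0,l-1,\dots,1$. By Lemma \ref{le:rolle}, every $\gamma_j$ is nonzero, $\Phi''$ has exactly $l-1$ zeros, all simple, and the zeros of $H$ are simple.

Now write $H=\Phi+\rho_*\theta-\eta_*$. By (\ref{eq:limit}) and (\ref{eq:psi}), $(W-\eta)/\ee$ is $C^1$-close to $H$ when $\mu$ is small and $(\eta,\rho)/\ee$ is near $(\eta_*,\rho_*)$. This gives $l+1$ admissible cycles at which $W_\theta$ alternates in sign. Their stability follows from Thm.~\ref{th:reduce}(v).

These conclusions survive small changes of $A_J$, $b$ and $c$ that preserve continuity, because the shrinking point persists by (\ref{eq:T}) and $\Phi$ varies continuously in $C^1$. They also survive the addition of smooth nonlinear terms, which do not enter $\Phi$. If $N\ge l+1$, the last component of $f^\sL$ is zero, so the map is of sliding type. A small change in the $(N,1)$ entry of $A_\sR$ then makes $A_\sR$ invertible.

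\smallskip
(iii) We have $A_\sL e_2\ne0$, since otherwise $y_0$ and $y_l$ would have the same image, contrary to Lemma \ref{le:polygon}. For $s<0$,
\[
D_xf^\sL(se_1;0)=A_\sL-p|s|^{p-1}ce_1^\sT+O(s).
\]
This matrix is singular, so $\det A_\sL=0$ and $c$ is parallel to $A_\sL e_2$. Thus $c$ spans the range of $A_\sL$.

By (\ref{eq:vw}), $v_{j+m}=a_jc$ for $0\le j\le l-1$ and some scalars $a_j$. These vectors are consecutive edges of the simple curve $\cP$, so the $a_j$ are nonzero and have one sign. Again by (\ref{eq:vw}), $\chi=w_j^\sT v_{j+m}$ is independent of $j$. It equals $w_{-m}^\sT v_0$, the product of left and right eigenvectors of $M_\cS$ for the eigenvalue $1$. The other eigenvalue is $0$, so $\chi\ne0$. Hence all the $\gamma_j=\chi/a_j$ are nonzero and have one sign, and (\ref{eq:Phi2}) gives $k=0$.
\end{proof}

The map (\ref{eq:ex}) is the case $l=N=2$ of the construction in (ii). For $c=(1,0)$ we get $\gamma_1=\gamma_0$, so $k=0$. For $c=(1,1)$ we get $\gamma_1=-\gamma_0$, so $\Phi''$ is a multiple of $\theta^{-1/2}-(1-\theta)^{-1/2}$ and $k=1$.

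It was observed numerically in \cite{SiMe10} that the kinks of different tongues tend to lie on the same side. When $\det A_\sL=0$, a statement of this kind can be proved.

\begin{corollary}
Let $N=2$, $A_\sL=\left[\begin{smallmatrix}\tau_\sL&1\\0&0\end{smallmatrix}\right]$, $g^\sR=0$ and $g^\sL=|s|^pe_1$ with $1<p\le2$. Let $\tau_\sL$ be one of the two unfolding parameters, with $A_\sR$ and $b$ independent of it. At every generalized shrinking point satisfying (\ref{eq:T}), the two-cycle diagram holds and the kink lies on the side of the tongue where $\tau_\sL$ is larger.
\label{co:kink}
\end{corollary}

\begin{proof}
The vector $c=e_1$ spans the range of $A_\sL$. As above, the $\gamma_j$ have one sign, which is the sign of $\Phi''$. By (\ref{eq:lin}),
\[
(1-\theta)\,\partial_{\tau_\sL}\eta-\theta\,\partial_{\tau_\sL}\nu=\sum_{j=0}^{l-1}\gamma_j|t_j(\theta)|,\qquad 0\le\theta\le1.
\]
If $\Phi''>0$, increasing $\tau_\sL$ from the origin therefore leads into $\eta>0>\nu$. This is the side bounded by $\eta^+$, which has the kink. If $\Phi''<0$, the roles of $\eta$ and $\nu$ are reversed in both statements.
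\end{proof}

\section{Conclusions}
\label{sec:CONC}

The break-up of a shrinking point is controlled by the values of the nonlinear terms along the invariant polygon. Quadratic terms give a parabola $\Phi$, which explains why only one diagram appears in \cite{SiMe10}. For fractional powers, $\Phi''$ is a sum of $l$ terms and can have up to $l-1$ zeros. In particular, by Thm.~\ref{th:slide}(ii) the two-cycle diagram can fail for piecewise-$C^{1,\alpha}$ maps for every $\alpha<1$.

Some questions are left open. If both pieces contain fractional powers, or if $\gamma_0\gamma_{l-1}=0$, then Thm.~\ref{th:reduce} and Lemma \ref{le:profile} still describe the tongue, but we have not bounded the number of cycles. We have not found the best bound when $N<l$. Our examples are maps of sliding type, and we have not derived them from particular Filippov systems. Finally, Corollary \ref{co:kink} does not cover the example of \cite{SiMe10}, where $\det A_\sL=0.04$.

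\appendix
\section{Proofs for Section \ref{sec:UNFOLD}}
\label{sec:PROOFS}

We regard $G$ as a function of $(Z,\eta,\rho,\mu)$. By (\ref{eq:lin}), at $Z=Y(\theta)$ and $\xi=0$,
\begin{equation}
w^\sT G_\eta=1,\qquad w^\sT G_\rho=-\theta.
\label{eq:wG}
\end{equation}

\begin{proof}[Proof of Thm.~\ref{th:reduce}]
\textbf{Step 1:} \emph{Solve for the cycle and for $\eta$.}\\
Let $D(Z)=u_0/t_1+u_{l-1}/t_{l-1}$, which equals $1$ at every $Y(\theta)$. Put $\vartheta(Z)=u_0/(t_1D(Z))$. Then $\vartheta(Y(\theta))=\theta$, and the equation $\vartheta(Z)=\theta$ says that
\begin{equation}
u_0=\theta\,t_1D(Z),\qquad u_{l-1}=(1-\theta)\,t_{l-1}D(Z).
\label{eq:ends}
\end{equation}
Consider the system $G=0$, $\vartheta(Z)=\theta$ in the unknowns $(Z,\eta)$. When $\rho=\mu=0$ it has the solution $(Y(\theta),0)$.

Suppose $(\dot Z,\dot\eta)$ lies in the kernel of the linearization there. Multiplying $\cL\dot Z+G_\eta\dot\eta=0$ by $w^\sT$ gives $\dot\eta=0$, so $\dot Z$ is a multiple of $v$. The derivative of $\vartheta$ along $v$ is $1$, so $\dot Z=0$. The linearization is therefore invertible. By the implicit function theorem and compactness, there is a regular solution $(Z,W)$ for $\theta\in[-1,2]$ and small $(\rho,\mu)$. It is unique within a fixed distance of $(Y(\theta),0)$.

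Differentiating in $\rho$ and using (\ref{eq:wG}) gives $W_\rho(\theta,0,0)=\theta$. When $\eta=0$, the tuple $\check Z$ solves the system with $\theta=0$. When $\nu=0$, the tuple $\sigma\check Z$ solves it with $\theta=1$. By uniqueness these are the values of $Z$ at $\theta=0,1$, and $W(0,\rho,\mu)=0$, $W(1,\rho,\mu)=\rho$.

\medskip\noindent
\textbf{Step 2:} \emph{Determine admissibility.}\\
By (\ref{eq:ends}), the conditions $u_0,u_{l-1}\le0$ are equivalent to $0\le\theta\le1$. On this interval all the other $u_j$, except $u_l$ and $u_{-1}$, have the correct strict sign by continuity. For these two, Step 1 gives
\begin{align*}
u_l|_{\theta=0}&=|t_{l-1}|\rho, & \partial_\theta u_l&=t_{l+1}+o(1),\\
u_{-1}|_{\theta=1}&=|t_1|\rho, & \partial_\theta u_{-1}&=-t_{-1}+o(1).
\end{align*}
Hence $u_l\ge0$ exactly for $\theta\ge\theta_0$, and $u_{-1}\ge0$ exactly for $\theta\le\theta_1$, where $\theta_0$ and $\theta_1$ are regular and equal $0$ and $1$ at $\rho=0$. At the origin,
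\[
\partial_\rho\theta_0=t_{l-1}/t_{l+1}<0,\qquad\partial_\rho\theta_1=-t_1/t_{-1}>0.
\]
So $Z$ is admissible exactly on $\Theta$. This interval is $[0,1]$ for $\rho\ge0$ and $[\theta_0,\theta_1]$ for $\rho\le0$.

The set of $j$ with $u_j<0$ is $\{0,\dots,l-1\}$, with $0$ removed if $\theta=0$ and $l-1$ removed if $\theta=1$. Two different roots can therefore give shifts of one tuple only if they are $0$ and $1$. This requires $\eta=\rho=0$.

The cycle $\check Z$ is admissible exactly when $\eta,\nu\ge0$, that is, when $0\le\eta\le\rho$. To treat $\hat Z$, note that by its uniqueness $Z=\hat Z$ at $\theta=\theta_0$, and $Z=\sigma\hat Z$ at $\theta=\theta_1$. As $\rho$ varies, these two parameter curves have tangents $(\eta,\nu)=(0,1)$ and $(1,0)$ at the origin. On the first, $\hat u_l=0$ and $\hat u_0=u_0$. On the second, $\hat u_0=0$ and $\hat u_l=u_{l-1}$. Differentiating (\ref{eq:ends}) along them gives
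\[
d\hat u_l=\frac{t_1t_{l-1}}{t_{-1}}\,d\eta,\qquad d\hat u_0=\frac{t_1t_{l-1}}{t_{l+1}}\,d\nu .
\]
Both coefficients are positive. So for fixed $(\rho,\mu)$, $\hat u_l$ increases with $\eta$ and $\hat u_0$ decreases. Thus $\hat u_0,\hat u_l\le0$ exactly when $W|_{\theta_1}\le\eta\le W|_{\theta_0}$. The difference $W|_{\theta_1}-W|_{\theta_0}$ vanishes at $\rho=0$ and has $\rho$-derivative $1+o(1)$, so this interval is nonempty exactly when $\rho\le0$. This proves (ii).

\medskip\noindent
\textbf{Step 3:} \emph{Exclude other solutions.}\\
By continuity, the orbit of a fixed point of $h^n$ near $\cP$ can be labeled so that it is close to $Y(\theta)$ for some $\theta\in[0,1]$. If its signs agree with $\cS$, it is one of the cycles of Step 1. Otherwise $\theta$ is close to $0$ or $1$, and after a shift the tuple $Z$ is close to $Y$.

Now only the signs of $u_0$ and $u_l$ are undetermined. Three of the four choices give the words $\cS$, $\check\cS$ and $\hat\cS$. In the fourth, $\sigma Z$ is an $\cS$-cycle close to $Y(1)$. Local uniqueness identifies the orbit in each case. Since the interval between $\phi_0$ and $\phi_1$ lies in $W(\Theta)$, parts (i) and (iii) follow.

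\medskip\noindent
\textbf{Step 4:} \emph{Compute the width and the determinant.}\\
We have $W=V+\rho\theta+o(1)\rho$ and $W_\theta=o(1)$, and the ends of $\Theta$ are within $O(\rho)$ of $0$ and $1$. Hence $\eta^+-\eta^-=\osc(V+\rho\theta)+o(1)\rho$. Since $V$ vanishes at $\theta=0$ and $\theta=1$, the oscillation is at least $|\rho|$. This proves (iv).

Let $\Delta(\theta,\rho,\mu)$ be $\det D_ZG$ evaluated at $(Z,W)$. Differentiate $G=0$ in $\theta$ and multiply by the adjugate to obtain
\[
\Delta\,Z_\theta=-W_\theta\,\adj(D_ZG)\,G_\eta .
\]
At $\rho=\mu=0$ we have $Z_\theta=v$ and $\adj(D_ZG)G_\eta=\kappa v$. The $u_0$-entry of $v$ is $t_1\ne0$, so taking this entry gives
\begin{equation}
\Delta=-\kappa\,U\,W_\theta,\qquad U=1+o(1).
\label{eq:DeltaW}
\end{equation}
Together with (\ref{eq:det}), this proves (v).
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:profile}]
(i) Put $\ee=\mu^{p-1}$. At $\eta=\rho=0$ both $\check Z$ and $\sigma\check Z$ are $\cS$-cycles. Let $\bar Z(\tau)=(1-\tau)\check Z+\tau\sigma\check Z$. The continuous function $\vartheta(\bar Z(\tau))$ runs from $0$ to $1$ and equals $\tau+o(1)$. So, given $\theta\in[0,1]$, we can choose $\tau=\theta+o(1)$ with $\vartheta(\bar Z(\tau))=\theta$.

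In the identity
\[
G(\bar Z)=G(\bar Z)-(1-\tau)G(\check Z)-\tau G(\sigma\check Z)
\]
the affine part of $G$ cancels exactly. Since $\mu^{-1}g^J(\mu z;\xi)=\ee(q^J(z)+o(1))$, we get $G(\bar Z)=O(\ee)$ and $w^\sT G(\bar Z)=-\ee(\Phi(\theta)+o(1))$.

On the segment from $(\bar Z,0)$ to $(Z(\theta,0,\mu),V)$, the derivative of $(G,\vartheta)$ is within $o(1)$ of the invertible linearization of Step 1. So these two points are $O(\ee)$ apart, and
\[
0=G(\bar Z)+\cL(Z-\bar Z)+G_\eta V+o(\ee).
\]
Multiplying by $w^\sT$ gives $V=\ee(\Phi+o(1))$.

\smallskip
(ii) Here $h^J$ extends smoothly through $\mu=0$, so $V$ is smooth, and it is analytic if the $f^J$ are. Also $V(\theta,0)=0$. In view of Thm.~\ref{th:reduce}(iv), only the claim that $\Phi$ is a polynomial of degree at most $r+1$ needs proof.

Set $\rho=0$ and fix $\zeta=\zeta(0)$. In the original variables consider
\[
\big(x_{j+m}-f^{\cS_j}(x_j;\xi)\big)_j=\beta\,\zeta^{[0]},\qquad e_1^\sT x_0=s.
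\]
Since $w_0^\sT\zeta\ne0$ and $e_1^\sT v_0\ne0$, this has a locally unique smooth solution $(X,\beta)$ as a function of $(s,\eta,\mu)$, and the solution vanishes when $s=\mu=0$. Hence
\[
B(\tau,\eta,\mu)=\mu^{-1}\beta(\mu t_1\tau,\eta,\mu)
\]
is smooth. The coefficient of $\mu^i$ in $B(\tau,0,\mu)$ is a polynomial in $\tau$ of degree at most $i+1$.

The tuple $X/\mu$ satisfies $G=B\zeta^{[0]}$ and $u_0=t_1\tau$. At $\eta=\mu=0$ it is therefore $Y(\tau)$, and (\ref{eq:wG}) gives $B_\eta=-t_1$ there. For the cycle $Z(\theta,0,\mu)$ put $\tau=u_0/t_1=\theta+O(\mu)$. Then $B(\tau,V,\mu)=0$, and so
\[
B(\tau,0,\mu)=(t_1+O(\mu))V(\theta,\mu)=\mu^r\big(t_1\Phi(\tau)+O(\mu)\big)
\]
for $\tau\in(0,1)$. Thus $t_1\Phi$ is the coefficient of $\mu^r$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:fold}]
\textbf{Step 1:} \emph{Solve $\Delta=0$ for $\rho$.}\\
For $0<\theta<1$ we have $u_0,\dots,u_{l-1}<0$, so $\Delta$ is $C^1$ in $(\theta,\rho)$. By (\ref{eq:lin}), the direct dependence of $D_ZG$ on $\eta$ and $\rho$ contributes $-\kappa+o(1)$ to $\Delta_\rho$. The remaining contribution is bounded by a constant times
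\[
\sum_j\big\|D_z^2h^{\cS_j}(z_j)[\partial_\rho z_j,\,\cdot\,]\big\|.
\]
In Cases I and III this is $O(\mu)$. In Case II, $D_z^2h^\sR=O(\mu)$ and, with $u=e_1^\sT z$,
\begin{equation}
D_z^2h^\sL(z)[\dot z,\dot z']=\ee\,p(p-1)|u|^{p-2}(e_1^\sT\dot z)(e_1^\sT\dot z')\,\tilde c(\mu z;\xi)+O(\mu)|\dot z||\dot z'|.
\label{eq:D2}
\end{equation}
The factor $|u_j|^{p-2}$ is unbounded only for $j=0$ and $j=l-1$. For these indices (\ref{eq:ends}) gives $\partial_\rho u_j=O(|u_j|)$, so the sum is $O(\ee)$.

Thus $\Delta_\rho=-\kappa+o(1)$ uniformly on $(0,1)$. By continuity the same estimate holds for difference quotients at $\theta=0,1$. Since $\Delta(\theta,0,0)=0$, there is a unique root $\rho=\psi(\theta,\mu)=o(1)$. It is continuous on $[0,1]$ and $C^1$ on $(0,1)$, and $\Delta=(-\kappa+o(1))(\rho-\psi)$. With (\ref{eq:DeltaW}) this is the first formula of (\ref{eq:psi}).

In Case III the factor $1+o(1)$ in that formula is a smooth function of $(\theta,\rho,\mu)$ for $0\le\theta\le1$. Setting $\rho=0$ shows that $\psi/\mu^r$ is smooth and equals $-\Phi'$ at $\mu=0$. This completes Case III.

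\medskip\noindent
\textbf{Step 2:} \emph{Differentiate $\psi$ in Cases I and II.}\\
At $\rho=\psi$ we have $W_\theta=0$, so the parameters are stationary in $\theta$. Jacobi's formula gives exactly
\begin{equation}
\psi_\theta=-\frac{\Delta_\theta}{\Delta_\rho},\qquad\Delta_\theta=\tr\big(\adj(D_ZG)\,D_Z^2G[Z_\theta,\,\cdot\,]\big).
\label{eq:exact}
\end{equation}
By (\ref{eq:ends}), $u_j=(1+o(1))t_j(\theta)$ for $0\le j\le l-1$. Using (\ref{eq:D2}) in Case II, and continuity of $D_x^2f^J$ in Case I, we obtain for all $j$
\[
D_z^2h^{\cS_j}(z_j)=\ee\big(D^2q^{\cS_j}(y_j(\theta))+o(1)\,\omega\big).
\]
Also $\adj(D_ZG)=\kappa vw^\sT+o(1)$ and $Z_\theta=v+o(1)$. By (\ref{eq:Phi}), $\Delta_\theta=-\kappa\ee(\Phi''+o(1)\omega)$, which gives the third formula of (\ref{eq:psi}).

Since $\omega$ is integrable, $\psi/\ee=-\Phi'+C(\mu)+o(1)$ for some constant $C(\mu)$. But $\int_0^1\Phi'=0$, and
\[
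0=\int_0^1V_\theta\,d\theta=-\int_0^1(1+o(1))\,\psi\,d\theta .
\]
Hence $C(\mu)=o(1)$, which gives the second formula.

Finally, consider Case II on a compact subset of $(0,1)$. The functions $h^{\cS_j}$ and $\ee^{-1}D_z^2h^{\cS_j}$ are $C^\infty$ in $(z,\lambda)$ near $y_j(\theta)$, with all these derivatives continuous in $\mu\ge0$. The implicit function theorem passes this property to $Z$, $W$, $\Delta$ and $\psi$, and (\ref{eq:exact}) passes it to $\psi_\theta/\ee$. This proves the last claim.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{th:unfold}]
\textbf{Step 1:} \emph{Width, folds and the number of cycles.}\\
Part (i) follows from Thm.~\ref{th:reduce}(iv) and Lemma \ref{le:profile}. The constant is positive because $\Phi$ is not affine.

By Thm.~\ref{th:reduce}(v) and (\ref{eq:psi}), a multiplier $1$ occurs exactly when $\rho=\psi$. There
\[
\eta=W(\theta,\psi,\mu)=V+\theta\psi+o(\ee),
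\]
which gives the formula for the arc. Since $\psi=O(\ee)$, the interval $\Theta$ omits only $O(\ee)$ at each end of $[0,1]$.

By Lemma \ref{le:fold}, $\psi_\theta$ does not vanish outside small neighborhoods of the zeros of $\Phi''$. Near the ends in Case II this uses $|\Phi''|\asymp\omega$. Near a zero of multiplicity $i$ the $i$th derivative of $\psi_\theta$ does not vanish, so $\psi_\theta$ has at most $i$ zeros there. Near a simple interior zero it has exactly one, and that zero is simple.

The tangent vector of the arc is $\psi_\theta\,(W_\rho,1)$. In Cases II and III, the slope $W_\rho$ has derivative $1+o(1)$ along the arc on compact subsets of $(0,1)$. So the simple zeros of $\psi_\theta$ are ordinary cusps, which proves (ii).

By Rolle's theorem, $\psi=\rho$ has at most $k+1$ roots in $[0,1]$. These are the zeros of $W_\theta$, so $W=\eta$ has at most $k+2$ roots. If $\Phi''$ changes sign at an interior point, a slight tilt of the tangent line there crosses the graph of $\Phi$ three times. By (\ref{eq:limit}) the three sign changes persist for $W-\eta$ on an open set of parameters. This proves (iii).

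\medskip\noindent
\textbf{Step 2:} \emph{Identify the regions when $k=0$.}\\
Replacing $W(\theta)$ by $\rho-W(1-\theta)$ interchanges $\eta$ and $\nu$ and preserves every property used below. So assume $\Phi''>0$. Then $\Phi'(0)<0<\Phi'(1)$, and $\psi$ decreases strictly from $\rho_A=\psi(0)>0$ to $\psi(1)<0$. Recall that $W_\theta$ has the sign of $\rho-\psi$.

If $\rho\ge\rho_A$, then $W$ increases strictly on $\Theta=[0,1]$. If $0\le\rho<\rho_A$, it decreases to a minimum at $\theta^*=\psi^{-1}(\rho)$ and then increases.

Now let $\rho<0$, so that $\Theta=[\theta_0,\theta_1]$. Since $\theta_0$ is small, $\psi(\theta_0)>0$, and $W_\theta<0$ at the left end. At the right end $W_\theta$ has the sign of $\rho-\psi(\theta_1(\rho))$. This expression increases strictly with $\rho$, is positive at $\rho=0$, and is negative for $\rho<\psi(1)$. It therefore has a unique root $\rho_B$, which is $O(\ee)$, and
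\[
\rho_B=\psi(\theta_1(\rho_B))=-\ee(\Phi'(1)+o(1)).
\]
For $\rho\le\rho_B$, $W$ decreases strictly on $\Theta$. For $\rho_B<\rho<0$, it again has a single interior minimum $\theta^*$. Theorem \ref{th:reduce} now gives the three regions and the solutions in each.

\medskip\noindent
\textbf{Step 3:} \emph{Classify the boundaries.}\\
Let $\rho\neq0$. The cycle $\check Z$ or $\hat Z$ is admissible for $\eta$ between $\phi_0$ and $\phi_1$. If $W$ is monotone on $\Theta$, the $\cS$-cycle is admissible for the same values, so both collisions are folds. If $\rho_B<\rho<\rho_A$, the $\cS$-cycle near each end of $\Theta$ is admissible for $\eta$ below the corresponding $\phi_i$. So the collision at the larger $\phi_i$ is a fold, and the one at the smaller is persistence.

The boundary $\eta^+=\max(\phi_0,\phi_1)$ has slope $1$ for $\rho>0$ and slope $o(1)$ for $\rho<0$, so it has a kink. The boundary $\eta^-$ has slope $W_\rho(\theta^*,\rho,\mu)$ over $(\rho_B,\rho_A)$. This matches the slope of $\phi_0$ at $\rho_A$ and that of $\phi_1$ at $\rho_B$, because $W_\theta=0$ there. Hence $\eta^-$ is $C^1$.

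At an interior minimum, $\adj(D_ZG)=\kappa Z_\theta\tilde w^\sT$, where $\tilde w=w+o(1)$ spans the cokernel of $D_ZG$. Then $\tilde w^\sT G_\eta\ne0$ by (\ref{eq:wG}), and $\tilde w^\sT D_Z^2G[Z_\theta,Z_\theta]\ne0$ by (\ref{eq:exact}). These are the transversality and nondegeneracy conditions for a fold.

Lastly, fix $\mu$. Near $\theta=0$ we have $-\psi_\theta\asymp\theta^{p-2}$. As $\rho\uparrow\rho_A$ it follows that $\rho_A-\rho\asymp(\theta^*)^{p-1}$, and
\[
\phi_0-\eta^-\asymp\int_0^{\theta^*}\big(\psi(\theta)-\psi(\theta^*)\big)\,d\theta\asymp(\theta^*)^p\asymp(\rho_A-\rho)^{p/(p-1)}.
\]
At the other end, $\theta_1(\rho_B)$ lies strictly inside $(0,1)$, so $-\psi_\theta\asymp1$ near it. As $\rho$ increases from $\rho_B$, $\theta_1$ increases and $\theta^*$ decreases, each at a finite nonzero rate. The same integration gives $\phi_1-\eta^-\asymp(\theta_1-\theta^*)^2\asymp(\rho-\rho_B)^2$.
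\end{proof}

\end{document}
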